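\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\def\R{\mathbb{R}}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\Ric{\mathrm{Ric}}
\def\dv{\mathrm{div}}
\def\II{\mathbb{II}}
\def\cE{\mathcal{E}}

\begin{document}

\title[Volume functional and asymptotically flat manifolds]
{On the critical point equation of the volume functional on asymptotically flat three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical point equation of the volume functional, also
known as the $V$-static equation, on $3$-manifolds with an
asymptotically flat end. We show that a solution on an exterior
region, whose potential has one sign and vanishes on a connected
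boundary, is a Schwarzschild exterior. Nothing is assumed about the
curvature away from infinity, the boundary metric, the topology or
the other ends. We deduce that a complete solution, in which the
nodal domain of the end has connected boundary, is the Euclidean
space, a Schwarzschild manifold, or a $\mathbb{Z}_2$ quotient of the
latter. Under this connectedness assumption, this proves an
asymptotically flat counterpart of a conjecture of Besse. The main
step is a sharp upper bound for the ADM mass.
\end{abstract}

\maketitle

\section{Introduction}

Given a connected Riemannian manifold $(M,g)$, we consider the equation
\begin{equation}\label{critical}
-(\Delta\lambda)g+\nabla^2\lambda-\lambda\Ric=g
\end{equation}
for a smooth function $\lambda$, called the potential. Miao and Tam
\cite{MT09} obtained it as the Euler--Lagrange equation of the volume
functional on the space of constant scalar curvature metrics with a
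fixed boundary metric. Its solutions are called $V$-static in
\cite{CEM}. We ask which solutions exist when $M$ has dimension three
and has an asymptotically flat end. Two considerations lead to this
question.

The first comes from the origin of \eqref{critical}. The work
\cite{MT09} was prompted by a volume comparison for large spheres in
asymptotically flat manifolds \cite{FST}, and it treats compact
domains. The same variational problem can be posed outside a surface.
If $\lambda$ solves \eqref{critical} and vanishes on the boundary,
then the computation in \cite{MT09} shows that the volume is
stationary under compactly supported variations which fix the scalar
curvature and the boundary metric.

Examples are provided by the spatial Schwarzschild metrics
\[
\Big(1+\frac{m}{2|x|}\Big)^4\delta,\qquad m\in\R,
\]
see \cite{MT11}. By a \emph{Schwarzschild exterior} we mean the part
of such a manifold lying outside a rotationally symmetric sphere of
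positive mean curvature. Theorem \ref{exterior} below gives:

\begin{thm}\label{intro-1}
Let $(N,g)$ be a complete $3$-manifold with an asymptotically flat
end and with nonempty connected boundary $\Sigma$. Then
\eqref{critical} has a solution with $\lambda\le0$ on $N$ and
$\lambda=0$ on $\Sigma$ if and only if $(N,g)$ is isometric to a
Schwarzschild exterior.
\end{thm}

This should be compared with Israel's theorem \cite{Israel} for the
static equation, in which the right side of \eqref{critical} is
replaced by zero. There the potential is bounded and harmonic, and its
zero set is totally geodesic. Here the potential grows quadratically,
its zero set has positive mean curvature, and the metric is not known
in advance to be static.

The second consideration concerns manifolds without boundary. A closed
solution of \eqref{critical} with negative scalar curvature is
Einstein \cite{MT09}. The positive case is a conjecture from
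\cite[Chapter 4]{Besse}, which can be put as follows.

\vspace{.2cm}
\noindent{\bf Conjecture} {\em A closed Riemannian manifold of
positive scalar curvature on which \eqref{critical} has a solution is
Einstein.}
\vspace{.2cm}

It is known under additional curvature conditions, such as conformal
flatness \cite{Lafontaine} or, in dimension three, nonnegative Ricci
curvature \cite{He}; see \cite{BCV} for a recent account. Complete
noncompact solutions have likewise been classified when the metric is
Einstein \cite{MT11}, or satisfies a condition such as Bach flatness
\cite{CDR}. The difficulty is that $\lambda$ changes sign, so that the
usual integral identities have no sign.

An asymptotically flat solution has zero scalar curvature, and
$\lambda\to-\infty$ along the end. The Schwarzschild manifolds must
then be added to the Einstein examples. Our main result, Theorem
\ref{complete}, needs no curvature condition in the interior.

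\begin{thm}\label{intro-2}
Let $(M,g)$ be a complete $3$-manifold without boundary which has at
least one asymptotically flat end, and let $\lambda$ solve
\eqref{critical}. Let $N$ be the closure of the component of
$\{\lambda<0\}$ that contains the infinity of this end. If $\p N$ is
connected or empty, then $(M,g)$ is isometric to one of the following:
\begin{enumerate}
\item[(i)] the Euclidean space $\R^3$;
\item[(ii)] a complete, two-ended Schwarzschild manifold of positive mass;
\item[(iii)] the quotient of {\rm(ii)} by the reflection in the horizon
composed with the antipodal map.
\end{enumerate}
Each of these manifolds carries such a potential.
\end{thm}

In particular, a simply connected, one-ended, asymptotically flat
solution is Euclidean if $\{\lambda>0\}$ is connected (Corollary
\ref{euclid}). For the static equation, a classification of this kind
is due to Miao and Tam \cite{MT15}, building on Bunting and
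Masood-ul-Alam \cite{BM}.

We do not settle the conjecture on closed manifolds, since our
argument uses the mass in an essential way. We also do not know
whether the connectedness assumption can be removed; see Remark
\ref{limits}.

The idea of the proof is to use $\lambda$ as a weight for measuring
how far a bounded harmonic function is from being a static potential.
This gives a family of \emph{upper} bounds for the mass. One member of
the family is never larger than a \emph{lower} bound that follows from
Miao's inequalities for capacitary functions \cite{Miao}. Equality
must therefore hold in both.

In Section \ref{sec-nodal} we determine the topology of the nodal
domain of the end, and show that it has no other end. In Section
\ref{sec-mass} we derive the mass formula and prove Theorem
\ref{intro-1}. In Section \ref{sec-complete} we continue the symmetry
across the zero set of $\lambda$, where the equation degenerates, and
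prove Theorem \ref{intro-2}. An appendix contains the unique
continuation lemma used there.

\section{The nodal domain of an asymptotically flat end}\label{sec-nodal}

All manifolds are connected and all data are smooth. A manifold with
boundary is called complete if it is complete as a metric space. An
end is \emph{asymptotically flat} if it is diffeomorphic to $\R^3$
minus a ball and, in the corresponding coordinates,
\begin{equation}\label{AF}
\p^j(g_{ab}-\delta_{ab})=O(|x|^{-\tau-j}),\qquad 0\le j\le3,
\end{equation}
for some $\tau>\frac12$. We may assume $\tau<1$.

A solution of \eqref{critical} has constant scalar curvature
\cite{MT09}, and this constant is zero by \eqref{AF}. Hence the ADM
mass $m$ of the end is defined. With $u=-2\lambda$, equation
\eqref{critical} becomes
\begin{equation}\label{u}
\nabla^2u=g+u\,\Ric,\qquad \Delta u=3.
\end{equation}
We work with $u$ from now on.

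\begin{lma}\label{growth}
On an asymptotically flat end,
\[
u=\tfrac12|x|^2+O(|x|^{2-\tau}),\qquad \p_au=x_a+O(|x|^{1-\tau}).
\]
\end{lma}

\begin{proof}
Along a ray $x=e^t\theta$, $|\theta|=1$, put $v=|x|^{-2}u$ and
$P=|x|^{-1}\p u$. By \eqref{AF} and \eqref{u},
\[
v_t=-2v+P\cdot\theta,\qquad
P_t=-P+\theta+O(e^{-\tau t})(1+|v|+|P|),
\]
uniformly in $\theta$. Thus $z=|P|+\frac12|v|$ satisfies
$z_t\le-\frac12z+1+Ce^{-\tau t}(1+z)$, and so it is bounded. The
second equation now gives $P=\theta+O(e^{-\tau t})$, and the first
gives $v=\frac12+O(e^{-\tau t})$.
\end{proof}

We call $(N,g,u)$ an \emph{exterior region} if $(N,g)$ is a complete
$3$-manifold with possibly empty boundary $\Sigma$, it has an
asymptotically flat end, and $u\ge0$ is a solution of \eqref{u}
vanishing on $\Sigma$.

At a zero of $u$ we have $\nabla^2u=g$. So a zero is either a regular
point of $u$, or an isolated zero at which $u$ has a strict local
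minimum. It follows that the set $N$ in Theorem \ref{intro-2} is an
exterior region. It also follows that, in any exterior region, the
interior zeros of $u$ are isolated, and $\{u>0\}$ is connected and
dense.

Let $\nu$ be the unit normal to $\Sigma$ pointing into $N$, and let
$\II$ and $H$ be the second fundamental form and the mean curvature
with respect to $\nu$. As in \cite{MT09}, the equation $\nabla^2u=g$
on $\Sigma$ shows that $k=\p_\nu u$ is a positive constant on each
component of $\Sigma$, and that
\begin{equation}\label{umbilic}
\II=k^{-1}g|_{T\Sigma},\qquad H=2k^{-1}.
\end{equation}

The next result is of the same nature as topological censorship
\cite{Galloway}. Its proof uses the metric $u^{-2}g$ in the way
Brendle does in \cite{Brendle}.

\begin{prop}\label{topology}
An exterior region $N$ has only one end and is simply connected. Its
boundary $\Sigma$ consists of finitely many spheres. If $\Sigma$ is
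connected and nonempty, then $H_2(N,\Sigma)=0$.
\end{prop}

\begin{proof}
Choose a large coordinate sphere $S$ that has positive mean curvature,
with $u>0$ on and outside $S$. Let $E$ be the open region outside $S$
and let $N_0=N\setminus E$. We first show that $N_0$ is compact.

Let a surface move with normal velocity $u\,n$, where $n$ is a unit
normal. The moving surfaces are equidistant for $\bar g=u^{-2}g$. Let
$\Delta'$, $\II$ and $H$ refer to them, with respect to $g$ and $n$.
By \eqref{u},
\[
\Delta'u=\Delta u-\nabla^2u(n,n)-H\,n(u)=2-u\Ric(n,n)-H\,n(u).
\]
Hence
\[
\p_tH=-\Delta'u-\big(|\II|^2+\Ric(n,n)\big)u=H\,n(u)-u|\II|^2-2 .
\]
Put $y=-H/u$, and let $\ell$ be the $g$-arclength along a normal
trajectory, so that $d\ell=u\,dt$. Where $y>0$, we get
\begin{equation}\label{riccati}
\frac{dy}{d\ell}=\frac{|\II|^2}{u}+\frac2{u^2}
\ge\frac14uy^2+\frac14uy^2+\frac2{u^2}\ge\frac32y^{4/3}.
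\end{equation}
Start from $S$, with $n$ pointing into $N_0$. Then $y\ge y_0>0$
initially. By \eqref{riccati}, a normal $\bar g$-geodesic without
focal points has $g$-length at most $L=2y_0^{-1/3}$.

Suppose $N_0$ is not compact. Then some curve in $N_0\cap\{u>0\}$
joins $S$ to a point at $g$-distance $L+1$ from $S$. Minimize the
$\bar g$-length among all such curves, stopping each when it first
reaches that distance. The curves lie in a compact set on which
$|\nabla u|\le C$. Along them $|d\log u|$ is at most $C$ times the
$\bar g$-length element, so a minimizing sequence stays in
$\{u\ge\epsilon\}$ for some $\epsilon>0$. A minimizer therefore
exists. It is a $\bar g$-geodesic normal to $S$, it has no focal point
before its endpoint, and its $g$-length is at least $L+1$. This is a
contradiction, so $N_0$ is compact.

The universal cover of $N$ is again an exterior region, with any one
lift of $E$ as its asymptotically flat end. The complement of this
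lift is compact, so there is no second lift. Thus $N$ is simply
connected. The boundary components of the compact simply connected
$3$-manifold $N_0$ are spheres. Finally, Lefschetz duality gives
$H_2(N,\Sigma)=H_2(N_0,\Sigma)\cong H^1(N_0,S)$. This group vanishes
because $S$ is connected and $H^1(N_0)=0$.
\end{proof}

\section{A mass formula and solutions on exterior regions}\label{sec-mass}

Let $(N,g,u)$ be an exterior region with boundary components
$\Sigma_i$. Let $H_i>0$ be the constant mean curvature of $\Sigma_i$,
and define $h_i>0$ by
\[
h_i^2=\frac1{16\pi}\oint_{\Sigma_i}H_i^2 .
\]
The following identity is related to the weighted Reilly formulas of
Qiu and Xia \cite{QX} and of Kwong and Miao \cite{KM}. The new feature
is that the weight grows quadratically, and this makes the mass appear
with a negative sign.

\begin{prop}\label{formula}
Let $V$ be the harmonic function on $N$ which tends to $1$ at infinity
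and equals a given constant $\beta_i$ on each $\Sigma_i$. Then
\begin{equation}\label{mass}
\frac1{8\pi}\int_Nu\,|V\Ric-\nabla^2V|^2
=\frac1{4\pi}\int_N|\nabla V|^2+\sum_i\beta_i^2\,\frac{1-h_i^2}{H_i}-m .
\end{equation}
\end{prop}

\begin{proof}
Set
\[
Z=V\Ric-\nabla^2V,\qquad X=V\nabla u-u\nabla V .
\]
Since $g$ is scalar-flat and $V$ is harmonic, $Z$ is trace free and
\[
\dv Z=\Ric(\nabla V,\cdot)-\Ric(\nabla V,\cdot)-d\Delta V=0 .
\]
By \eqref{u}, the symmetric part of $\nabla X$ is
$V\nabla^2u-u\nabla^2V=Vg+uZ$. Hence
\begin{equation}\label{div}
\dv\big(Z(X,\cdot)\big)=u|Z|^2 .
\end{equation}

We compute the flux through a coordinate sphere $S_r$, with outward
unit normal $\nu$. By \cite[Lemma A.2]{MMT},
\[
V=1-a|x|^{-1}+O_2(|x|^{-1-\tau})
\]
for a constant $a$, where $O_2$ includes the corresponding decay of
two derivatives. So $Z=O(|x|^{-2-\tau})$, and Lemma \ref{growth} gives
$X=x^b\p_b+O(|x|^{1-\tau})$. As $\tau>\frac12$, we may replace $X$ by
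$x^b\p_b$ in the limit. The expression of the mass through the Ricci
tensor \cite{MT16} reads, in the scalar-flat case,
\[
\lim_{r\to\infty}\oint_{S_r}\Ric(x^b\p_b,\nu)=-8\pi m .
\]
Also $\oint_{S_r}\nabla^2V(x^b\p_b,\nu)\to-8\pi a$. Therefore
\begin{equation}\label{infinity}
\lim_{r\to\infty}\oint_{S_r}Z(X,\nu)=8\pi(a-m).
\end{equation}

On $\Sigma_i$ we have $X=2\beta_iH_i^{-1}\nu$ by \eqref{umbilic}.
Since $V$ is harmonic and constant on $\Sigma_i$, we have
$\nabla^2V(\nu,\nu)=-H_i\p_\nu V$. By \eqref{umbilic} and the Gauss
equation, $\Ric(\nu,\nu)=\frac14H_i^2-K$, where $K$ is the Gauss
curvature. The Gauss--Bonnet theorem then gives
\begin{equation}\label{inner}
\oint_{\Sigma_i}Z(X,\nu)
=-8\pi\beta_i^2\,\frac{1-h_i^2}{H_i}+2\beta_i\oint_{\Sigma_i}\p_\nu V .
\end{equation}
By Proposition \ref{topology} there is no other boundary term. Now
integrate \eqref{div}, and use \eqref{infinity}, \eqref{inner} and
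\[
\int_N|\nabla V|^2=4\pi a-\sum_i\beta_i\oint_{\Sigma_i}\p_\nu V .
\qedhere
\]
\end{proof}

\begin{cor}\label{noboundary}
An exterior region with empty boundary is isometric to $\R^3$.
\end{cor}

\begin{proof}
Taking $V=1$ in \eqref{mass} gives $m\le0$. The positive mass theorem
\cite{SY,Witten} applies, by Proposition \ref{topology}, and gives the
conclusion.
\end{proof}

Now suppose that $\Sigma$ is nonempty. Let $\phi$ be the harmonic
function which equals $1$ on $\Sigma$ and tends to $0$ at infinity.
The capacity $c$ of $\Sigma$ is given by
\[
4\pi c=\int_N|\nabla\phi|^2=\oint_\Sigma|\nabla\phi| .
\]
We need the following result of Miao \cite[Sections 1 and 3]{Miao},
which develops the level set methods of \cite{Stern,MW,AMO}.

\begin{thm}[Miao]\label{miao}
Let $(N,g)$ be a complete, orientable, one-ended $3$-manifold
satisfying \eqref{AF}, with nonnegative and integrable scalar
curvature. Suppose that its boundary $\Sigma$ is compact and
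connected, and that $H_2(N,\Sigma)=0$. Then
\begin{align}
4\pi+\oint_\Sigma H|\nabla\phi|&\ge3\oint_\Sigma|\nabla\phi|^2,\label{miao-a}\\
4\pi\,\frac mc&\ge4\pi-\oint_\Sigma|\nabla\phi|^2 .\label{miao-b}
\end{align}
Equality in either holds only if $(N,g)$ is isometric to $\R^3$ minus
a round ball.
\end{thm}

We also recall the examples from \cite{MT11}. In terms of arclength, a
Schwarzschild metric is
\begin{equation}\label{model}
g_m=ds^2+r(s)^2g_{\mathbb{S}^2},\qquad
r'^2=1-\frac{2m}r,\qquad r''=\frac m{r^2}.
\end{equation}
A function $u(s)$ solves \eqref{u} for this metric if and only if
\begin{equation}\label{model-u}
u''+\frac{2m}{r^3}\,u=1,\qquad r'u'-r''u=r .
\end{equation}
If the first equation holds, then $r'u'-r''u-r$ is constant. So the
second equation is only a condition on the initial data.

\begin{thm}\label{exterior}
Let $(N,g,u)$ be an exterior region with nonempty connected boundary.
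Then $(N,g)$ is isometric to a Schwarzschild exterior, and $u$ is
rotationally symmetric. Conversely, every Schwarzschild exterior is an
exterior region for a suitable $u$.
\end{thm}

\begin{proof}
Write $|\Sigma|=4\pi\rho^2$ and $h=H\rho/2$. Define $y>0$ and $\eta>0$
by
\[
\oint_\Sigma|\nabla\phi|^2=4\pi y^2,\qquad \eta(1+\eta)=cH .
\]
By the Cauchy--Schwarz inequality, $c\le\rho y$.

We first bound the mass from below. Following \cite{Miao}, we make a
harmonic conformal change. Let
\[
w=1+(y-1)\phi>0,\qquad \hat g=w^4g .
\]
This metric is scalar-flat, satisfies \eqref{AF} by the Schauder
estimates, and has mass $\hat m=m+2(y-1)c$. The function corresponding
to $\phi$ is $\hat\phi=y\phi/w$. On $\Sigma$ we have
\[
|\hat\nabla\hat\phi|_{\hat g}=y^{-3}|\nabla\phi|,\qquad
\hat H=y^{-2}\Big(H-\frac{4(y-1)}y|\nabla\phi|\Big),
\]
and the area form is multiplied by $y^4$. Since $H$ is constant, the
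integrals with respect to $\hat g$ are
\[
\oint_\Sigma|\hat\nabla\hat\phi|^2=4\pi,\qquad
\oint_\Sigma\hat H|\hat\nabla\hat\phi|=4\pi\Big(\frac{cH}y-4(y-1)\Big).
\]
By Proposition \ref{topology}, Theorem \ref{miao} applies to $\hat g$.
Inequality \eqref{miao-a} gives $2y(2y-1)\le cH=\eta(1+\eta)$, that is,
\begin{equation}\label{y}
2y\le1+\eta .
\end{equation}
Inequality \eqref{miao-b} gives $\hat m\ge0$. Hence
\begin{equation}\label{lower}
m\ge2c(1-y)\ge c(1-\eta).
\end{equation}
Moreover, $\eta(1+\eta)=2hc/\rho\le2hy\le h(1+\eta)$ by \eqref{y}, so
\begin{equation}\label{eta}
\eta\le h .
\end{equation}

To bound the mass from above, apply Proposition \ref{formula} to
$V=1-(1-\eta)\phi$. Using $1/H=c/(\eta(1+\eta))$, we obtain
\begin{equation}\label{upper}
m\le c(1-\eta)^2+c\,\frac{\eta(1-h^2)}{1+\eta}
=c(1-\eta)-c\,\frac{\eta(h^2-\eta^2)}{1+\eta}.
\end{equation}
By \eqref{eta} and \eqref{upper}, equality holds throughout
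\eqref{lower}. Thus $\hat m=0$, and \eqref{miao-b} is an equality for
$\hat g$. So $(N,\hat g)$ is $\R^3$ minus a round ball, which we center
at the origin.

The function $w^{-1}$ is $\hat g$-harmonic, constant on $\Sigma$, and
tends to $1$ at infinity. Hence $w^{-1}=1+m/(2|x|)$ and $g=w^{-4}\hat g$
is a Schwarzschild metric. As $H>0$, the manifold $(N,g)$ is a
Schwarzschild exterior. Along every geodesic normal to $\Sigma$, the
function $u$ solves the first equation in \eqref{model-u}, with the
same initial data $u=0$, $u'=k$. So $u$ is rotationally symmetric.

Conversely, write a Schwarzschild exterior as $\{s\ge0\}$ in
\eqref{model}, where $r'>0$. Then $u=r'\int_0^sr/r'^2$ solves
\eqref{model-u}, vanishes at $s=0$, and is positive for $s>0$.
\end{proof}

\begin{rmk}\label{limits}
Propositions \ref{topology} and \ref{formula} allow any number of
boundary components. Connectedness is used only through Theorem
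\ref{miao}. To remove it by this method, one would need a lower bound
for the mass which matches the right side of \eqref{mass} when there
are several components. We have not been able to prove such a bound.
\end{rmk}

\section{Complete solutions}\label{sec-complete}

Where $u\ne0$, the system \eqref{u} is elliptic in harmonic
coordinates, and $(g,u)$ is real analytic, just as in the static case
\cite{Corvino,Morrey}. This argument fails on the zero set of $u$. We
treat that set directly.

\begin{lma}\label{crossing}
Let $(g_m,u_m)$ satisfy \eqref{model} and \eqref{model-u} near $s=s_1$.
Let $g=ds^2+\gamma_s$ and $u$ be a scalar-flat solution of \eqref{u} in
a neighborhood of $\{s_1\}\times\mathbb{S}^2$. If $(g,u)=(g_m,u_m)$ for
$s\ge s_1$, then the same holds for $s>s_1-\epsilon$, for some
$\epsilon>0$.
\end{lma}

\begin{proof}
Suppose first that $u_m(s_1)\ne0$. The $s$-curves are geodesics of an
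analytic metric, and the coordinate fields of $\mathbb{S}^2$ are Jacobi
fields along them. So $\gamma_s$ and $u$ are analytic in $s$, and the
lemma follows.

Now suppose that $u_m(s_1)=0$. Then $u_m'(s_1)\ne0$ by \eqref{model-u}.
For any solution, put
\[
Q=du\otimes du-\tfrac13|\nabla u|^2g .
\]
In the model we have $\Ric=a(u)Q$ and $|\nabla u|^2=W(u)$, where $a$
and $W$ are smooth functions of one variable defined on both sides of
$0$. With these same functions, define for $(g,u)$
\[
S=\Ric-a(u)Q,\qquad \omega=|\nabla u|^2-W(u).
\]
Both vanish for $s\ge s_1$, and $S$ is trace free. We derive a closed
system for them. From $\nabla^2u=g+uaQ+uS$ we get
\begin{equation}\label{domega}
d\omega=\Big[2+\tfrac43ua|\nabla u|^2-W'\Big]du+2u\,S(\nabla u,\cdot).
\end{equation}

For a symmetric $2$-tensor $B$, write
\begin{align*}
(DB)_{ijk}&=\nabla_iB_{jk}-\nabla_jB_{ik},\\
T(B)_{ijk}&=2(B_{ik}u_j-B_{jk}u_i)+g_{ik}B_{jl}u^l-g_{jk}B_{il}u^l .
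\end{align*}
Differentiate \eqref{u}, apply the Ricci identity, and express the
curvature tensor through $\Ric$. This gives the known formula
$u\,D\Ric=T(\Ric)$ for the Cotton tensor; compare \cite{BDR}. One
checks that $T(Q)=0$, so $u\,D\Ric=T(S)$.

Substituting $\nabla^2u=g+uaQ+uS$ in $D(aQ)$, we find that, where
$u\ne0$,
\begin{equation}\label{DS}
\begin{split}
(DS)_{ijk}={}&\frac1u\,T(S)_{ijk}+L(S)_{ijk}\\
&+\frac13\Big[\big(a'+\tfrac13ua^2\big)|\nabla u|^2+5a\Big]
(u_ig_{jk}-u_jg_{ik}).
\end{split}
\end{equation}
Here $L$ is a linear algebraic operator with smooth coefficients.

Equations \eqref{domega} and \eqref{DS} also hold in the model, where
$S=0$ and $\omega=0$. Hence both square brackets vanish when
$|\nabla u|^2$ is replaced by $W(u)$. For $(g,u)$, they are therefore
smooth multiples of $\omega$.

Since $S$ is trace free, $\dv S$ is a trace of $DS$. Moreover,
\[
\Delta S_{jk}=\nabla^i(DS)_{ijk}+\nabla_j(\dv S)_k+(\mathrm{Rm}*S)_{jk}.
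\]
Let $f$ be the vector-valued function formed by $\omega$ and by the
components of $S$ in a frame. A global frame exists, as an interval
times $\mathbb{S}^2$ is parallelizable. Put $x=s_1-s$, which is
comparable to $|u|$ for small $x>0$. Differentiating \eqref{domega} and
\eqref{DS} once gives
\[
|\Delta f|\le C\big(x^{-1}|\nabla f|+x^{-2}|f|\big),\qquad x>0 .
\]
The function $f$ is smooth and vanishes for $x\le0$, so it vanishes to
infinite order at $x=0$. By Lemma \ref{carleman}, $f=0$ for small $x$.

Thus $|\nabla u|^2=W(u)$ near $s=s_1$. The gradient lines of $u$ are
then geodesics normal to $\{s=s_1\}$, and $u=u_m(s)$. The tangential
part of $\nabla^2u=g+uaQ$ reads
\[
\tfrac12u_m'\,\p_s\gamma_s=\big(1-\tfrac13uaW\big)\gamma_s .
\]
The model satisfies the same ordinary differential equation with the
same initial value. Hence $g=g_m$ near $s=s_1$.
\end{proof}

\begin{thm}\label{complete}
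Let $(M,g)$ be a complete $3$-manifold without boundary with an
asymptotically flat end, and let $u$ solve \eqref{u}. Let $N$ be the
closure of the component of $\{u>0\}$ containing the infinity of this
end. If $\Sigma=\p N$ has at most one component, then $(M,g)$ is one of
the manifolds {\rm(i)--(iii)} in Theorem \ref{intro-2}. Conversely,
each of them carries such a solution.
\end{thm}

\begin{proof}
If $\Sigma$ is empty, then $M=N$ and Corollary \ref{noboundary}
applies. Otherwise Theorem \ref{exterior} identifies $(N,g,u)$ with the
part $\{s\ge0\}$ of a model $(g_m,u_m)$. Extend the model to the
maximal interval $I=(s_*,\infty)$ on which $r>0$. Here $s_*=-\infty$ if
$m>0$, while $s_*$ is finite and $r\to0$ as $s\to s_*$ if $m\le0$.

By completeness, the map
\[
\cE(s,p)=\exp_p\big(s\,\nu(p)\big)
\]
is defined on $\R\times\Sigma$. For $s\ge0$ it is the given isometry
onto $N$. We claim that
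\begin{equation}\label{pullback}
\cE^*g=g_m,\qquad u\circ\cE=u_m\qquad\text{on }I\times\Sigma .
\end{equation}
Let $s_1$ be the infimum of those $s\in I$ for which \eqref{pullback}
holds on $(s,\infty)\times\Sigma$, and suppose that $s_1>s_*$. By
continuity, $\cE$ is a local diffeomorphism near $\{s_1\}\times\Sigma$.
There $\cE^*g$ has the form $ds^2+\gamma_s$ by the Gauss lemma. Lemma
\ref{crossing} then contradicts the definition of $s_1$. This proves
\eqref{pullback}.

If $m<0$, the curvature of $g_m$ is unbounded as $s\to s_*$. This is
impossible, since $\cE([s_*,0]\times\Sigma)$ is compact.

If $m=0$, then $r=s-s_*$, and $\cE(s_*,\cdot)$ is a constant $q$. We
can write $\cE(s_*+t,p)=\exp_q(t\,\theta(p))$, where $\theta$ maps
$\mathbb{S}^2$ to the unit sphere of $T_qM$. Letting $t\to0$ in
\eqref{pullback} shows that $\theta$ is a local isometry, and hence an
isometry. So $\exp_q:\R^3\to M$ is a local isometry, and therefore a
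covering. It is injective outside a ball, so it has no nontrivial deck
transformation. Thus $M=\R^3$.

If $m>0$, then $\cE$ is a local isometry from the complete, simply
connected Schwarzschild manifold, and so it is a covering. An isometry
of this manifold which preserves each end preserves $s$. Since $\cE$ is
injective on $\{s\ge0\}$, every nontrivial deck transformation
exchanges the ends. Hence there is at most one. If it exists, it is the
reflection in the horizon composed with a fixed point free isometric
involution of $\mathbb{S}^2$, which must be the antipodal map. This
gives (ii) or (iii).

For the converse, take $u=\frac12(|x|^2-1)$ on $\R^3$. For $m>0$, place
the horizon at $s=0$, and solve \eqref{model-u} with $u(0)=-8m^2$ and
$u'(0)=0$. This solution is even, so it descends to the quotient. On
$s>0$ we have $(u/r')'=r/r'^2>0$, and $u/r'$ increases from $-\infty$
to $+\infty$. So $u$ has exactly one zero there, and $\p N$ is
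connected.
\end{proof}

\begin{cor}\label{euclid}
Let $(M,g)$ be a complete, simply connected, asymptotically flat
$3$-manifold with one end and without boundary. Suppose that
\eqref{critical} has a solution for which $\{\lambda>0\}$ is connected
or empty. Then $(M,g)$ is isometric to $\R^3$.
\end{cor}

\begin{proof}
By Proposition \ref{topology}, each component of $\p N$ is a sphere,
and so it separates $M$. The sides not containing $N$ are pairwise
disjoint, and each contains a component of $\{\lambda>0\}$. Hence
$\p N$ has at most one component, and Theorem \ref{complete} applies.
The manifold (ii) has two ends, and (iii) is not simply connected.
\end{proof}

\section{Appendix: unique continuation from a hypersurface}

The following lemma is a case of the unique continuation theory for
uniformly degenerate operators, due to Mazzeo \cite{Mazzeo}; see also
Biquard \cite{Biquard}. We include a proof of the form that we use.

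\begin{lma}\label{carleman}
Let $\Sigma$ be a closed surface, and let $dx^2+\gamma_x$ be a smooth
metric on $[0,x_0]\times\Sigma$. Let $f$ be a smooth vector-valued
function which vanishes to infinite order at $x=0$ and satisfies
\[
|\Delta f|\le C\big(x^{-1}|\nabla f|+x^{-2}|f|\big).
\]
Then $f=0$ near $x=0$.
\end{lma}

\begin{proof}
Put $t=-\log x$ and denote $\p_t$ by a prime. Let $d\sigma$ be the area
form of $\gamma_0$. Define the quadratic form
\[
q_t(v)=x^2\int_\Sigma|d_\Sigma v|^2_{\gamma_x}\,d\sigma ,
\]
and let $A_t$ be the symmetric operator on $\Sigma$ with
$\int_\Sigma A_tv\cdot v\,d\sigma=-q_t(v)$. The operator
$P=\p_t^2+A_t$ differs from $x^2\Delta$ by bounded multiples of $\p_t$
and $x\,d_\Sigma$. Hence the hypothesis gives
\begin{equation}\label{hyp}
\int_\Sigma|Pf|^2d\sigma\le
C\int_\Sigma\big(|f|^2+|f'|^2\big)d\sigma+Cq_t(f).
\end{equation}
Let $\dot q_t$ be the derivative of the form $q_t$ in $t$. Since
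$x^2=e^{-2t}$ and $\p_t\gamma_x=O(x)$, we can choose $t_0$ such that
$\dot q_t\le-q_t$ for $t\ge t_0$.

Let $v$ vanish for $t\le t_0$ and decay, with its derivatives, faster
than any exponential as $t\to\infty$. Norms and inner products below
are those of $L^2(dt\,d\sigma)$, and $\mathcal{Q}=\int q_t(v)\,dt$. For
$\mu\ge1$, write
\[
P_\mu v=e^{\mu t}P(e^{-\mu t}v)=Bv-2\mu v',\qquad
Bv=v''+\mu^2v+A_tv .
\]
Integration by parts gives
$\la Bv,v'\ra=\frac12\int\dot q_t(v)\,dt\le-\frac12\mathcal{Q}$. So
\[
\|P_\mu v\|^2\ge\|Bv\|^2+4\mu^2\|v'\|^2+2\mu\mathcal{Q}.
\]
On the other hand,
$\mu^2\|v\|^2=\la Bv,v\ra+\|v'\|^2+\mathcal{Q}$, which implies
\[
\mu^2\|v\|^2\le\mu^{-2}\|Bv\|^2+2\|v'\|^2+2\mathcal{Q}.
\]
Combining the last two inequalities, we obtain
\begin{equation}\label{est}
\mu\big(\mu^2\|v\|^2+\|v'\|^2+\mathcal{Q}\big)\le2\|P_\mu v\|^2 .
\end{equation}

Take $v=e^{\mu t}\chi(t)f$, where $\chi$ is smooth, $\chi=0$ for
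$t\le t_0$, and $\chi=1$ for $t\ge t_0+1$. By \eqref{hyp},
\[
\|P_\mu v\|^2\le C\big(\mu^2\|v\|^2+\|v'\|^2+\mathcal{Q}\big)
+Ce^{2\mu(t_0+1)},
\]
with $C$ independent of $\mu$. For large $\mu$, the first term is
absorbed by the left side of \eqref{est}. Hence
$\|v\|^2\le Ce^{2\mu(t_0+1)}$. Letting $\mu\to\infty$ shows that $f=0$
for $t>t_0+1$.
\end{proof}

\end{document}
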